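\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\CAT}{CAT}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{On Busemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete surfaces that are nonpositively curved in the sense of Busemann. No smoothness is assumed, and geodesics may branch. Such a surface is either locally $\CAT(0)$, or locally isometric to one strictly convex normed plane away from a discrete set of cone points of angle greater than $2\pi$. Consequently it carries a canonical locally $\CAT(0)$ metric with the same unparametrized geodesics. This answers, for surfaces, a question of Ivanov and Lytchak. The proof is based on vertex-edge subdivision of thin triangles.
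\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to say that a geodesic metric space has nonpositive curvature. Alexandrov's condition, now called $\CAT(0)$, compares triangles with Euclidean ones. Busemann's condition \cite{Bus} asks only that $t\mapsto d(\gamma_1(t),\gamma_2(t))$ be convex for any two constant speed geodesics $\gamma_1,\gamma_2$. A space with this property is called \emph{Busemann convex}. Every $\CAT(0)$ space is Busemann convex, and so is every strictly convex normed space.

By a \emph{Busemann surface} we mean a complete length space, homeomorphic to a connected surface without boundary, in which every point has a Busemann convex neighborhood. Ivanov and Lytchak \cite{IL} proved that a \emph{smooth} Finsler surface of this kind is Riemannian or locally isometric to a normed plane. Smoothness is essential to their argument, and they showed by an example that the statement fails without it. They asked whether every Busemann convex space has a $\CAT(0)$ space ``closely and naturally related to it'' \cite[Question 1]{IL}. In this paper we determine all Busemann surfaces, and the answer in dimension two can be read off from the list.

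\subsection{The classification}

Let $V$ be a normed plane. Its John ellipse defines an inner product that is preserved by all linear isometries, and we measure angles in $V$ with this inner product. If $V$ is not Euclidean, the rotations preserving its norm form a finite cyclic group, of even order $k=k(V)$.

Let $\theta$ be a positive multiple of $2\pi/k$. Take a sector of angle $\theta$ in the universal cover of $V\setminus\{0\}$, identify its two edges by the rotation through $\theta$, and add an apex. The norm defines a length metric on the resulting cone $C(V,\theta)$. Note that $C(V,2\pi)=V$. A \emph{$V$-cone surface} is a length surface in which each point has a neighborhood isometric to a neighborhood of the apex in some $C(V,\theta)$ with $\theta\geq 2\pi$.

\begin{thm}\label{thm:main}
A complete connected length surface $X$ without boundary is a Busemann surface if and only if one of the following holds.
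\begin{enumerate}
\item[(A)] $X$ is locally $\CAT(0)$.
\item[(B)] $X$ is a $V$-cone surface for some strictly convex, non-Euclidean normed plane $V$.
\end{enumerate}
\end{thm}

Thus a single Euclidean tangent plane forces a Busemann surface to be locally $\CAT(0)$. So does the absence of open subsets isometric to open subsets of a normed plane. The theorem also gives the answer to the question above.

\begin{cor}\label{cor:canonical}
Every Busemann surface $(X,d)$ carries a locally $\CAT(0)$ length metric $d_0$ such that $d\leq d_0\leq\sqrt2\,d$ and the two metrics have the same unparametrized local geodesics. The metric $d_0$ is canonical: it equals $d$ if $d$ is locally $\CAT(0)$, and every local isometry between Busemann surfaces is a local isometry of the associated metrics.
\end{cor}

One cannot ask that $d_0$ also preserve the affine parametrization of geodesics. The counterexample in \cite[Section 6]{IL} is the cone $C(V,4\pi)$. On closed surfaces, the second alternative has a familiar description.

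\begin{cor}\label{cor:closed}
On a closed oriented surface of genus $g$, the Busemann metrics that are not locally $\CAT(0)$ are exactly the following. Choose a complex structure, an even number $k$, a nonzero holomorphic $k$-differential, and a strictly convex non-Euclidean norm on $\mathbb C$ invariant under the $k$-th roots of unity. Measure lengths with this norm in the coordinates in which the differential is $dz^k$. Such a metric has at most $k(2g-2)$ cone points.
\end{cor}

\subsection{Vertex-edge subdivision}

Our method comes from the proof by Chowdhury, Hu, Romney and Tsou \cite{CHRT} that $\CAT(\kappa)$ surfaces have bounded integral curvature. They cut a triangle repeatedly along segments from a vertex to the opposite edge, triangulate the resulting thin triangles by zigzags, and follow the excess through these cuts \cite[Section 4]{CHRT}.

A Busemann surface has at first no angles and hence no excess, so we use this scheme twice. The first use is infinitesimal. We cut the strip between two neighboring geodesics along a diagonal, and find that the convexity defect of the strip bounds the defects of both halves. This shows that almost every vertex-edge cut carries a parallel transport preserving the tangent norm. It follows that there is only one tangent norm $V$.

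If $V$ is Euclidean, an isoperimetric inequality shows that the surface is locally $\CAT(0)$. If it is not, triangles bounded by such cuts have an excess that is an integer multiple of $2\pi/k$. The second use of the scheme is a zigzag subdivision of a thin triangle into triangles of small excess. These must have excess zero, and are then flat.

\subsection{The bigger picture}

The problem of describing the Finsler metrics that satisfy Busemann's condition goes back to \cite[\S13]{Bus}. It was solved for smooth metrics, in all dimensions, in \cite{IL}. The idea that convexity of Jacobi fields near their zeros produces an isometric parallel transport is taken from \cite[Lemma 3.1]{IL}. Our Theorem \ref{thm:cuts} is a substitute for that lemma in the absence of a connection.

Without smoothness, Andreev \cite{An1,An2} proved that Busemann spaces with uniquely extendable geodesics are manifolds whose tangent cones are normed spaces. Fujioka and Gu studied differentiable structures on G-spaces \cite{FG2}, and extended the topological theory of Lytchak--Nagano \cite{LN} to Busemann spaces with branching geodesics \cite{FG1}; see also \cite{GNPC}. Chalopin, Chepoi and Naves \cite{CCN} embedded simply connected Busemann surfaces isometrically in $L^1$. Criteria for a Busemann space to be $\CAT(0)$, such as the Ptolemy inequality \cite{FLS}, impose a condition throughout the space. Metrics of type (B) occur among the $\ell^p$ complexes of Haettel--Hoda--Petyt \cite{HHP} and the Finsler translation structures of Pozzetti--Shi \cite{PS}. The main content of Theorem \ref{thm:main} is that (A) and (B) leave no other examples.

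Branching is the source of most of our difficulties. A priori the singular points may be dense, and geodesics through them may sweep out sets of positive area. We use planarity to get around this. We make no claim about higher dimensions or about surfaces with boundary.

\subsection{Outline of the paper}

Section \ref{sec:background} contains background, and Section \ref{sec:regular} treats points whose tangent cone is a normed plane. Vertex-edge cuts are studied in Section \ref{sec:cuts}. The Euclidean and non-Euclidean cases occupy Sections \ref{sec:euclid} and \ref{sec:excess}. In Section \ref{sec:cones} we show that cone surfaces are Busemann surfaces and complete the proofs.

\section{Background}\label{sec:background}

\subsection{Busemann planes}

A \emph{Busemann plane} is a complete Busemann convex space homeomorphic to $\R^2$. By the Cartan--Hadamard theorem \cite[Theorem II.4.1]{BH}, the universal cover of a Busemann surface is a Busemann plane. Until Section \ref{sec:cones}, $X$ denotes a Busemann plane.

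The space $X$ is proper. Two points $x,y$ are joined by a unique segment $[xy]$, which depends continuously on them. Segments, rays and lines have unit speed unless we say otherwise. For two of them, $\alpha$ and $\beta$, the function $(t,s)\mapsto d(\alpha(t),\beta(s))$ is convex.

Every segment extends to a line. Indeed, if $[px]$ could not be prolonged beyond $x$, the geodesic contraction to $p$ would contract $X\setminus\{x\}$ within itself. Prolonging repeatedly and using properness gives a line.

A line $L$ separates $X$ into two \emph{open sides}, and their closures are the \emph{sides} of $L$. A segment with endpoints on $L$ lies in $L$. Hence both sides are convex.

\subsection{Normed planes}

In a normed plane, let $|\cdot|$ be the Euclidean norm whose unit ball is the John ellipse. Then
\begin{equation}\label{eq:john}
\|w\|\leq|w|\leq\sqrt2\,\|w\|.
\end{equation}
A \emph{support functional} at a unit vector $v$ is a linear functional $\ell$ of norm $1$ with $\ell(v)=1$. The vector $v$ is \emph{smooth} if $\ell$ is unique, and then
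\begin{equation}\label{eq:smooth}
\ell(w)=\lim_{t\to\infty}\bigl(\|w+tv\|-t\bigr).
\end{equation}
All but countably many unit vectors are smooth, and the norm is the supremum of their support functionals. If the norm is strictly convex, a support functional at $v$ decreases strictly along each half of the unit circle from $v$ to $-v$.

\subsection{Tangent cones}

For constant speed rays $\alpha,\beta$ from $p\in X$, the quotient $d(\alpha(t),\beta(t))/t$ decreases to a limit $d_p(\alpha,\beta)$ as $t\downarrow0$. Identifying rays at distance zero gives the \emph{tangent cone} $T_p$. The classes of unit speed rays form the \emph{space of directions} $\Sigma_p$.

The map $\log_p\colon X\to T_p$ sends $x$ to the class of any ray with $\alpha(1)=x$. It is surjective and $1$-Lipschitz, and it preserves distances from $p$. The space $\Sigma_p$ is connected, being a continuous image of $X\setminus\{p\}$. The two halves of a line through $p$ have directions at distance $2$. For $v,v'\in\Sigma_p$ and $a,b>0$, the triangle inequality gives
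\begin{equation}\label{eq:directions}
a\,d_p(v,v')\leq 2\,d_p(av,bv').
\end{equation}

Rays of bounded speed from $p$ form a compact set, on which $d_p$ is continuous. By Dini's theorem,
\begin{equation}\label{eq:dini}
d(\alpha(t),\beta(t))/t\to d_p(\alpha,\beta)\quad\text{uniformly for rays of bounded speed.}
\end{equation}
In particular, the maps $\lambda\log_p$ exhibit $T_p$ as the pointed Gromov--Hausdorff limit of $(\lambda X,p)$ as $\lambda\to\infty$.

\section{Regular points}\label{sec:regular}

A point $p$ is \emph{regular} if $T_p$ is isometric to a normed plane. We then give $T_p$ the linear structure with origin at the vertex, which is unique by the Mazur--Ulam theorem. We write $\angle_p(x,y)\in[0,\pi]$ for the angle between $\log_px$ and $\log_py$.

\begin{lemm}\label{lemm:regular}
Let $p$ be regular, and let $L$ be a line through $p$ with direction $u\in T_p$. Then $\log_p$ maps $L$ linearly onto $\R u$, and it maps the two sides of $L$ onto the two closed half-planes bounded by $\R u$. The norm of $T_p$ is strictly convex.
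\end{lemm}

\begin{proof}
The curve $\log_p\circ L$ is a limit of rescalings of $L$, so every distance function of $T_p$ is convex along it. By \eqref{eq:smooth}, both $\ell$ and $-\ell$ are convex along it whenever $\ell$ supports a smooth vector. Thus the curve is linear. (This observation is from \cite{DL}.)

If $v,w$ are unit vectors with $\|v+w\|=2$, then rays with directions $-v$ and $w$ satisfy $d(\alpha(t),\beta(t))\geq2t$. They form a line, so $v=w$. This proves strict convexity.

Let $H_\pm$ be the sides of $L$. The sets $A_\pm=\log_p(H_\pm)$ are closed and cover $T_p$. Suppose that $y_\pm\in H_\pm$ have the same image $v$. The points dividing $[py_+]$ and $[py_-]$ in the ratio $t:(1-t)$ are at distance $o(t)$, and the segment between them meets $L$. Hence $v\in\R u$. It follows that each open half-plane lies in one of $A_\pm$ and misses the other. Finally, the directions of points of $H_\pm\setminus\{p\}$ form a connected set containing $u$ and $-u$. So each of $A_\pm$ contains one of the half-planes.
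\end{proof}

A map $f$ from an open subset of $\R^2$ to $X$ is \emph{metrically differentiable} at $z$ if there is a seminorm $N$, the \emph{metric differential}, such that
\[
d(f(z+a),f(z+b))=N(a-b)+o(|a|+|b|).
\]
By Kirchheim's theorem \cite[Theorem 2]{Kir}, a Lipschitz map is metrically differentiable almost everywhere.

\begin{lemm}\label{lemm:cover}
Let $f$ be Lipschitz and metrically differentiable at $0$, and suppose that its metric differential $N$ is a norm. Put $x=f(0)$ and $D_\rho=\{N\leq\rho\}$. Then $f(D_\rho)\supset B(x,\rho/2)$ for all small $\rho$. Consequently $x$ is regular, and the maps $a\mapsto\varepsilon^{-1}\log_xf(\varepsilon a)$ subconverge, as $\varepsilon\to0$, to a linear isometry $(\R^2,N)\to T_x$.
\end{lemm}

\begin{proof}
For small $\rho$, the loop $\Gamma=f|_{\partial D_\rho}$ misses $B(x,\rho/2)$, so its winding number is constant on this ball. Points of nonzero winding number lie in $f(D_\rho)$. It is therefore enough to exclude that the constant is zero.

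Suppose it is zero. Let $Z$ be the union of $\Gamma$ and all points of nonzero winding number. It is a compact subset of $f(D_\rho)\setminus B(x,\rho/2)$, and $\Gamma$ is null-homologous in every open neighborhood of $Z$. Choose independent linear functionals $\ell_1,\ell_2$ with $|\ell_j|\leq N$, and define a continuous map $\varphi\colon X\to\R^2$ by
\[
\ell_j(\varphi(y))=\min_{a\in D_\rho}\bigl(\ell_j(a)+d(y,f(a))\bigr).
\]
Then $\varphi(f(a))=a+o(\rho)$ on $D_\rho$. For small $\rho$, the map $\varphi$ has no zero on $Z$, while $\varphi\circ\Gamma$ winds once around $0$. This is a contradiction. The last assertion now follows from \eqref{eq:dini} and the Mazur--Ulam theorem.
\end{proof}

\begin{lemm}\label{lemm:limit}
Let $x_i\to z$, where all of these points are regular. Let $\varphi_i\colon T_{x_i}\to W$ be linear isometries onto a fixed normed plane. Then the maps $\varphi_i\circ\log_{x_i}$ subconverge locally uniformly to $\varphi\circ\log_z$ for some linear isometry $\varphi\colon T_z\to W$.
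\end{lemm}

\begin{proof}
A subsequence converges to a $1$-Lipschitz map $G\colon X\to W$ with $\|G(y)\|=d(z,y)$. Since $[x_iy]\to[zy]$, the map $G$ is linear along every ray from $z$. Hence $G=\varphi\circ\log_z$, where $\varphi$ is $1$-Lipschitz, positively homogeneous and norm preserving. Lines through $x_i$ and $y$ subconverge to a line through $z$ and $y$, along which both $G$ and $\log_z$ are linear. So $\varphi$ is odd.

Let $v\in T_z$ be a smooth unit vector with support functional $\ell$, and let $\ell'$ be a support functional at $\varphi(v)$. For $w\in T_z$ and $t>0$,
\[
\ell'(\varphi(w))\leq\|\varphi(w)-\varphi(-tv)\|-t\leq\|w+tv\|-t.
\]
Thus $\ell'\circ\varphi\leq\ell$, and equality holds because both functions are odd. Using two independent functionals $\ell$, we see that $\varphi$ is linear. As it preserves the norm, it is an isometry.
\end{proof}

\section{Vertex-edge cuts}\label{sec:cuts}

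\begin{defi}
A nondegenerate segment is \emph{good} if its interior points are regular and it lies on a line $L$ with the following property. For any two interior points $x,y$ of the segment, there is a linear isometry $T_x\to T_y$ that preserves the direction of $L$ and matches the half-planes belonging to the same side of $L$. We call this isometry the \emph{parallel transport}. The isometry class of $T_x$ is the \emph{type} of the segment.
\end{defi}

Subsegments of good segments are good. Parallel transport also extends to any endpoint that is regular. To see this, apply Lemma \ref{lemm:limit} to interior points $x_i$ tending to the endpoint, taking for $\varphi_i$ the parallel transports to a fixed interior point. In particular, the tangent plane at a regular endpoint has the type of the segment.

\subsection{Almost every cut is good}

\begin{thm}\label{thm:cuts}
Let $c\colon[0,1]\to X$ be a constant speed segment not containing $p$, and let $\vartheta(s)\in\Sigma_p$ be the direction of $c(s)$. Then $\mathcal H^1$-almost every element of $\vartheta([0,1])$ is the direction of a good segment $[p\,c(s)]$ with $0<s<1$.
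\end{thm}

\begin{proof}
Let $f(t,s)$ be the point of $[p\,c(s)]$ at distance $t\,d(p,c(s))$ from $p$. Both $f$ and $\vartheta$ are Lipschitz. Call $s\in(0,1)$ \emph{admissible} if the metric derivative $|\dot\vartheta|(s)$ exists and is positive, and $f$ is metrically differentiable at $(t,s)$ for a dense set of $t\in(0,1)$. Let $E$ be the set of all other parameters. By the theorems of Kirchheim and Fubini, $|\dot\vartheta|=0$ almost everywhere on $E$, so $\mathcal H^1(\vartheta(E))=0$.

Fix an admissible $s$. We show that $[p\,c(s)]$ is good. After rescaling, we may assume that $d(p,c(s))=1$.

\smallskip
\emph{1. The interior points are regular.} For $a,b\in\R^2$ and $\varepsilon>0$, the expression
\[
\varepsilon^{-1}d\bigl(f((t,s)+\varepsilon a),f((t,s)+\varepsilon b)\bigr)
\]
is convex in $t$, uniformly Lipschitz in $(a,b)$, and zero when $a=b$. As $\varepsilon\to0$, it converges for a dense set of $t$, and therefore locally uniformly in $(t,a,b)$. So $f$ is metrically differentiable at $(t,s)$ for \emph{every} $t\in(0,1)$, and its metric differential $N_t$ depends continuously on $t$. We have $N_t(1,0)=1$, and \eqref{eq:directions} gives
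\[
N_t(\xi,\eta)\geq\tfrac t2\,|\dot\vartheta|(s)\,|\eta|.
\]
Thus $N_t$ is a norm. By Lemma \ref{lemm:cover}, the point $f(t,s)$ is regular and its tangent plane is identified with $(\R^2,N_t)$.

Let $L$ be a line containing $[p\,c(s)]$. For $s'$ slightly larger than $s$, the direction $\vartheta(s')$ is close to $\vartheta(s)$ and different from it. So these points $c(s')$ lie in one open side of $L$. Under the identification above, $(1,0)$ is the direction of $L$ and the half-plane $\eta\geq0$ belongs to that side, for every $t$. It remains to show that any two of the norms $N_t$ differ by a linear map fixing $(1,0)$ and preserving this half-plane.

\smallskip
\emph{2. Cutting a thin quadrilateral.} For $|\mu|<1$, put
\[
h_t(\mu)=\min_{\xi\in\R}\bigl(N_t(\xi,1)-\mu\xi\bigr).
\]
The linear function $\mu\xi+h_t(\mu)\eta$ is at most $N_t$ on the open upper half-plane, with equality at some point of it. By convexity,
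\begin{equation}\label{eq:support}
\mu\xi+h_t(\mu)\eta\leq N_t(\xi,\eta)\qquad\text{for all }(\xi,\eta)\in\R^2.
\end{equation}

Fix $t$ and a small $\Delta>0$. Consider the diagonal from $f(t-\Delta,s)$ to $f(t+\Delta,s+\varepsilon)$. Its midpoint is within $O(\varepsilon)$ of $f(t,s)$. By Lemma \ref{lemm:cover}, it equals $f(t+\varepsilon\xi_\varepsilon,s+\varepsilon\eta_\varepsilon)$ with $(\xi_\varepsilon,\eta_\varepsilon)$ bounded. Let $(\xi_0,\eta_0)$ be a limit point as $\varepsilon\to0$.

For $a\in\R$, compare the diagonal with the segment from $f(t-\Delta,s)$ to $f(t+\Delta-\varepsilon a,s)$, and with the segment from $f(t-\Delta+\varepsilon a,s+\varepsilon)$ to $f(t+\Delta,s+\varepsilon)$. Each shares an endpoint with the diagonal. Busemann convexity at the midpoints gives, in the limit,
\[
N_t(\xi_0+\tfrac a2,\eta_0)\leq\tfrac12N_{t+\Delta}(a,1),\qquad
N_t(\tfrac a2-\xi_0,1-\eta_0)\leq\tfrac12N_{t-\Delta}(a,1).
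\]
Apply \eqref{eq:support} to the left sides and minimize over $a$. This yields
\[
\mu\xi_0+\eta_0h_t(\mu)\leq\tfrac12h_{t+\Delta}(\mu),\qquad
-\mu\xi_0+(1-\eta_0)h_t(\mu)\leq\tfrac12h_{t-\Delta}(\mu).
\]
Equivalently, for all $|\mu|<1$,
\begin{equation}\label{eq:defect}
0\leq h_{t+\Delta}(\mu)-2\eta_0h_t(\mu)-2\xi_0\mu\leq h_{t+\Delta}(\mu)+h_{t-\Delta}(\mu)-2h_t(\mu).
\end{equation}
The numbers $\xi_0,\eta_0$ depend on $t$ and $\Delta$, but not on $\mu$.

\smallskip
\emph{3. The norm is parallel.} The continuous function $t\mapsto h_t(\mu)$ is convex, by \eqref{eq:defect}. Also $h_t(0)>0$. Fix $\mu_1,\mu_2\in(-1,1)$ and consider the locally Lipschitz function
\[
Q(t)=\frac{\mu_1h_t(\mu_2)-\mu_2h_t(\mu_1)}{h_t(0)}.
\]
For almost every $t$, the three functions $h_t(0),h_t(\mu_1),h_t(\mu_2)$ are differentiable at $t$. The right side of \eqref{eq:defect} is then $o(\Delta)$ for $\mu=0,\mu_1,\mu_2$. The case $\mu=0$ shows that $2\eta_0\to1$ as $\Delta\to0$. Passing from $t$ to $t+\Delta$ multiplies the numerator and the denominator of $Q$ by $2\eta_0$, up to errors $o(\Delta)$, since the terms containing $\xi_0$ cancel. Hence $Q'=0$ almost everywhere, and $Q$ is constant.

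As $\mu_1,\mu_2$ are arbitrary, for any $t,t'$ there are $a\in\R$ and $b>0$ with $h_{t'}(\mu)=b\,h_t(\mu)+a\mu$ for all $\mu$. Since $N_t(\xi,1)=\sup_\mu(\mu\xi+h_t(\mu))$, this says that $N_{t'}(\xi,\eta)=N_t(\xi+a\eta,b\eta)$.
\end{proof}

A nondegenerate continuum has positive $\mathcal H^1$-measure. So good cuts exist whenever $\vartheta$ is not constant. The next lemma provides good segments near any given ray, with a length that does not depend on the ray.

\begin{lemm}\label{lemm:nearby}
For $p\in X$ and $0<\varepsilon<1/10$, there is $r>0$ with the following property. Let $\alpha$ be a ray from $p$ contained in a line $L$, and let $H$ be a side of $L$. Then there is a ray $\beta$ from $p$, lying in $H\setminus L$ except for $p$, such that $\beta|_{[0,3r]}$ is good and $d(\alpha(t),\beta(t))\leq\varepsilon t$ for $0\leq t\leq6r$.
\end{lemm}

\begin{proof}
Put $\varepsilon'=\varepsilon/10$. By \eqref{eq:dini}, choose $r$ so that any two rays $\alpha,\beta$ from $p$ satisfy $d(\alpha(t),\beta(t))\leq(d_p(\alpha,\beta)+\varepsilon')t$ for $t\leq6r$.

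A ray from $p$ whose direction differs from both directions of $L$ does not meet $L$ again. Since $H\setminus\{p\}$ is connected, there is thus a ray $\alpha'$ in $H$ with $d_p(\alpha,\alpha')=\varepsilon'$. The segment $c=[\alpha(4r)\,\alpha'(4r)]$ lies in $H$ and has length at most $8r\varepsilon'$. Its points are at distance more than $3r$ from $p$. By \eqref{eq:directions}, their directions are within $4\varepsilon'$ of the direction of $\alpha$. Theorem \ref{thm:cuts} gives a good segment from $p$ to $c$ with direction different from that of $\alpha$. Any ray $\beta$ extending it is as required.
\end{proof}

\subsection{The tangent norm}

\begin{prop}\label{prop:type}
There is a strictly convex normed plane $V$ such that $T_x$ is isometric to $V$ for every regular point $x\in X$.
\end{prop}

\begin{proof}
We first prove a claim. \emph{Let $\alpha,\beta$ be rays from $p$ such that $\beta|_{[0,3t]}$ is good and $d(\alpha(3t),\beta(3t))<4t$. Then $x=\alpha(t)$ is an endpoint of a good segment of the same type as $\beta|_{[0,3t]}$.}

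This is clear if $x$ lies on $\beta$. Otherwise, the points $p$ and $\beta(3t)$ have different directions at $x$. Indeed, if these directions were equal, then applying $\log_x$ would give
\[
d(\alpha(3t),\beta(3t))\geq2t+d(x,\beta(3t))\geq4t.
\]
Theorem \ref{thm:cuts} now gives a good segment from $x$ to an interior point of $\beta|_{[0,3t]}$. That point is regular, so the two segments have the same type.

Suppose that two good segments start at $p$ and have directions at distance less than $1$. The claim applies to them for small $t$, with $x$ regular, and shows that their types agree. By Lemma \ref{lemm:nearby}, directions of good segments are dense in the connected space $\Sigma_p$. Hence all good segments starting at $p$ have the same type $V(p)$.

Lemma \ref{lemm:nearby} and the claim also show that $V(x)=V(p)$ for all $x$ near $p$. So $V(p)$ does not depend on $p$. If $x$ is regular, then $T_x$ has type $V(x)$.
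\end{proof}

\section{The Euclidean case}\label{sec:euclid}

We use the following part of a theorem of Lytchak and Wenger. The \emph{area} of a Lipschitz disk is the integral of the Hausdorff Jacobian of its metric differential. This Jacobian is zero for a degenerate seminorm, and is the usual one for a Euclidean norm.

\begin{thm}[{\cite[Theorem 1.1]{LW}}]\label{thm:LW}
Suppose that, in a proper geodesic space, every Lipschitz loop of length $l$ bounds a Lipschitz disk of area at most $l^2/(4\pi)$. Then the space is $\CAT(0)$.
\end{thm}

\begin{prop}\label{prop:euclid}
If the plane $V$ of Proposition \ref{prop:type} is Euclidean, then $X$ is $\CAT(0)$.
\end{prop}

\begin{proof}
Let $c\colon[0,1]\to X$ be a Lipschitz loop of length $l$. Put $p=c(0)$ and $\rho(s)=d(p,c(s))$. Let $f(t,s)$ be the point of $[p\,c(s)]$ at distance $t\rho(s)$ from $p$. Convexity gives $d(f(t,s),f(t,s'))\leq t\,d(c(s),c(s'))$. So $te^{2\pi is}\mapsto f(t,s)$ is a Lipschitz disk bounded by $c$.

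Consider a point $(t,s)$ at which $\rho'(s)$ and $|\dot c|(s)$ exist and the metric differential $N$ of $f$ is a norm. By Lemma \ref{lemm:cover} and Proposition \ref{prop:type}, this norm is Euclidean. The differential $\omega$ of $d(p,f(t,s))=t\rho(s)$ satisfies $|\omega|\leq N$ and $\omega(1,0)=\rho=N(1,0)$. Thus $\omega$ is the scalar product with the unit vector in the direction $(1,0)$. Since $\omega(0,1)=t\rho'$ and $N(0,1)\leq t|\dot c|$, the Jacobian is at most $t\rho\sqrt{|\dot c|^2-\rho'^2}$. The area of the disk is therefore at most
\[
\frac12\int_0^1\rho\sqrt{|\dot c|^2-\rho'^2}\,ds.
\]

The planar curve $s\mapsto\bigl(\int_0^s\sqrt{|\dot c|^2-\rho'^2},\,\rho(s)\bigr)$ has length $l$ and has both endpoints on the horizontal axis. The integral above is the area under this curve, which is at most $l^2/(2\pi)$ by Dido's inequality. Theorem \ref{thm:LW} applies.
\end{proof}

\section{The non-Euclidean case}\label{sec:excess}

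In this section, the plane $V$ of Proposition \ref{prop:type} is not Euclidean, and $k=k(V)$. We call a point \emph{flat} if it has a neighborhood isometric to an open subset of $V$.

\subsection{The excess of a good triangle}

A triangle is \emph{good} if its vertices are regular, its edges are good, and its angles lie strictly between $0$ and $\pi$. Its \emph{excess} $\delta$ is the sum of its angles minus $\pi$.

\begin{lemm}\label{lemm:excess}
The excess of a good triangle is an integer multiple of $2\pi/k$. If it is zero, then the edges form a Jordan curve, and all points inside this curve are flat.
\end{lemm}

\begin{proof}
Let the vertices be $p_1,p_2,p_3$, with indices taken modulo $3$. Orient $T_{p_i}$ so that the incoming and outgoing edge directions, in this order, form a positive basis. Parallel transport along an edge matches the half-planes containing the third vertex, so it preserves these orientations. It also preserves angles.

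The exterior angles add up to $2\pi-\delta$. Hence transport around the triangle is the rotation of $T_{p_1}$ through $\delta$. This rotation preserves the norm, which proves the first assertion.

Suppose that $\delta=0$. The three tangent planes can then be identified with $V$ compatibly with transport. The edge $[p_ip_{i+1}]$, of length $a_i$, has the same direction $u_i\in V$ at both ends. Each $u_i$ is turned to $u_{i+1}$ through an angle in $(0,\pi)$, and these angles add up to $2\pi$. So $u_1,u_2,u_3$ do not lie in an open half-plane.

Put $e=\sum a_iu_i$. The logarithm at the vertex opposite the $i$-th edge is $1$-Lipschitz, so
\begin{equation}\label{eq:closing}
\|a_iu_i-e\|\leq a_i=\|a_iu_i\|,\qquad i=1,2,3.
\end{equation}
Suppose that $e\neq0$. Choose $n\neq0$ such that $\|n+te\|\geq\|n\|$ for all $t$, and write $a_iu_i=\sigma_in+\tau_ie$. By strict convexity, $t\mapsto\|\sigma_in+te\|$ is strictly decreasing for $t\leq0$. Thus \eqref{eq:closing} forces $\tau_i>0$ for each $i$, which puts all the $u_i$ in an open half-plane. Hence $e=0$.

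There is consequently a triangle $\bar p_1\bar p_2\bar p_3$ in $V$ with edge vectors $a_iu_i$. Each map $\varphi_i=\bar p_i+\log_{p_i}$ is $1$-Lipschitz and sends every $p_j$ to $\bar p_j$. By strict convexity, it sends each edge isometrically to the corresponding edge. So the $\varphi_i$ restrict to one and the same map $y\mapsto\bar y$ on the union of the edges. This map is $1$-Lipschitz and preserves distances from the vertices.

Let $y\in[p_1p_2]$ and $y'\in[p_1p_3]$. These points are obtained by a contraction toward $p_1$, with a common ratio $\lambda\leq1$, from points $Y\in[p_1p_2]$ and $Y'\in[p_1p_3]$, at least one of which is a vertex. Hence
\[
d(y,y')\leq\lambda\,d(Y,Y')=\lambda\|\bar Y-\bar Y'\|=\|\bar y-\bar y'\|.
\]
The other pairs of edges are treated in the same way. So $y\mapsto\bar y$ is an isometry, and the edges form a Jordan curve.

Any two points inside this curve lie on a segment with endpoints on the curve. The $1$-Lipschitz map $\varphi_1$ preserves the distance between these endpoints, so it is isometric on the segment. Thus $\varphi_1$ is isometric inside the curve, and the image is open by invariance of domain.
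\end{proof}

\subsection{Subdividing a thin triangle}

A segment joining two almost parallel rays meets them at almost supplementary angles.

\begin{lemm}\label{lemm:rung}
There is $\varepsilon=\varepsilon(V)\in(0,1/50)$ with the following property. Let $\beta,\beta'$ be rays from $p$ with $d(\beta(\tau),\beta'(\tau))\leq\varepsilon\tau$ for $\tau\leq6r$. Let $x=\beta(t)$ and $y=\beta'(s)$ be distinct regular points, where $0<t,s\leq3r$. Suppose that $[xy]$ is good, that its direction at $x$ is smooth, and that $0<\angle_x(p,y)<\pi$. Then
\[
|\angle_x(p,y)+\angle_y(p,x)-\pi|<\frac{\pi}{2k}.
\]
\end{lemm}

\begin{proof}
Identify $T_x$ with $T_y$ by parallel transport. Let $z$ be the direction of $[xy]$ and $\ell$ its support functional. Let $v$ and $w$ be the forward directions of $\beta$ at $x$ and of $\beta'$ at $y$. Since $\log_xp=-tv$ and $\log_yp=-sw$, the vectors $v,w$ lie in one closed half-plane bounded by $\R z$. The quantity to be estimated is therefore the angle between $v$ and $w$.

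We claim that $\tau\mapsto d(x,\beta'(s+\tau))$ has derivative $\ell(w)$ at $0$. Applying $\log_y$ gives the lower bound $d(x,y)+\tau\ell(w)$. For an upper bound, fix $\lambda>0$ and pass through the point of $[xy]$ at distance $\lambda|\tau|$ from $y$. By \eqref{eq:dini}, this gives
\[
d(x,\beta'(s+\tau))\leq d(x,y)+\bigl\|\tau w+\lambda|\tau|z\bigr\|-\lambda|\tau|+o(\tau).
\]
Letting $\lambda\to\infty$ and using \eqref{eq:smooth} proves the claim. Likewise, $\tau\mapsto d(\beta(t+\tau),y)$ has derivative $-\ell(v)$ at $0$.

A convex function of two variables is differentiable wherever both partial derivatives exist. So the convex function $\psi(\tau)=d(\beta(t+\tau),\beta'(s+\tau))$ satisfies $\psi'(0)=\ell(w-v)$. Put $m=\min(t,s)$. On $[-m,m]$, the function $\psi$ differs from $|t-s|$ by at most $2\varepsilon m$. Hence $|\ell(w-v)|\leq4\varepsilon$.

A support functional at $z$ is injective on each half of the unit circle from $z$ to $-z$. The set of quadruples $(z,\ell,v,w)$ with $\ell$ a support functional at $z$ and $v,w$ in one such half is compact. So the angle between $v$ and $w$ is less than $\pi/(2k)$ once $\varepsilon$ is small enough, depending only on $V$.
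\end{proof}

\begin{prop}\label{prop:flat}
Every $p\in X$ has a neighborhood in which all points other than $p$ are flat.
\end{prop}

\begin{proof}
Take $\varepsilon$ from Lemma \ref{lemm:rung}, and let $r$ be given by Lemma \ref{lemm:nearby} for $p$ and $\varepsilon/2$. Let $0<d(p,q)<r/2$. Choose a line $L$ through $p$ and $q$, and let $\alpha\subset L$ be the ray from $p$ through $q$. Lemma \ref{lemm:nearby} gives rays $\beta_+,\beta_-$ on opposite sides of $L$. They are good on $[0,3r]$, and $d(\beta_+(\tau),\beta_-(\tau))\leq\varepsilon\tau$ for $\tau\leq6r$.

\smallskip
\emph{1. The zigzag.} We construct points $x_i$ lying alternately on $\beta_+$ and $\beta_-$. Start with $x_{-1}=\beta_-(3r)$ and $x_0=\beta_+(r)$, and write $B_i=\angle_{x_i}(p,x_{i-1})$. The vector $\log_{x_0}x_{-1}$ is within $3\varepsilon r$ of $\log_{x_0}\beta_+(3r)$, which has length $2r$ and points away from $p$. Hence $B_0>\pi/2$.

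Suppose that $x_i$ has been chosen and $B_i>\pi/2$. Apply Theorem \ref{thm:cuts} to the vertex $x_i$ and the edge $[px_{i-1}]$. It gives an interior point $x_{i+1}$ of this edge such that $[x_ix_{i+1}]$ is good and
\[
A_i:=\angle_{x_i}(p,x_{i+1})\in(\pi/8,\pi/4).
\]
The directions satisfying this inequality have positive measure. So we may also require that the direction of $[x_ix_{i+1}]$ at $x_i$ be smooth and differ from the direction of $q$. In particular, this segment misses $q$. By Lemma \ref{lemm:rung},
\begin{equation}\label{eq:supp}
|A_i+B_{i+1}-\pi|<\pi/(2k)\leq\pi/4.
\end{equation}
Thus $B_{i+1}>\pi/2$, and the construction continues. Moreover $B_{i+1}<\pi$, since otherwise $x_{i+1}\in[px_i]$.

\smallskip
\emph{2. The triangles have excess zero.} For $i\geq1$, let $\Delta_i$ be the triangle $x_{i-1}x_ix_{i+1}$. Take a line containing the one of the rays $\beta_\pm$ on which $x_i$ lies. The other ray meets this line only at $p$, so $x_{i-1}$ and $x_{i+1}$ lie on the same side of it. By Lemma \ref{lemm:regular}, the angles of $\Delta_i$ are
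\[
A_{i-1},\qquad B_i-A_i,\qquad\pi-B_{i+1}.
\]
All three lie in $(0,\pi)$, so $\Delta_i$ is good. Its excess is $(A_{i-1}+B_i)-(A_i+B_{i+1})$, which is less than $\pi/k$ in absolute value by \eqref{eq:supp}. By Lemma \ref{lemm:excess}, the excess is zero and all points inside $\Delta_i$ are flat.

\smallskip
\emph{3. The zigzag converges to $p$.} The angle of $\Delta_i$ at $x_i$ exceeds $\pi/4$. Applying $\log_{x_i}$ and \eqref{eq:john}, we get $d(x_{i-1},x_{i+1})\geq\frac12d(x_i,x_{i+1})$. The segments $[x_{i-1}x_{i+1}]$ do not overlap and have total length at most $4r$. Hence $d(x_i,x_{i+1})\to0$. The even and odd subsequences thus converge to a common point of $\beta_+$ and $\beta_-$, which must be $p$.

\smallskip
\emph{4. One of the triangles contains $q$.} The segment $[x_0x_1]$ leaves $\beta_+$ at an angle in $(\pi/8,\pi/4)$. Applying $\log_{x_0}$ gives
\[
3\varepsilon r\geq d(x_1,\beta_+)\geq\frac{\sin(\pi/8)}{\sqrt2}\,d(x_0,x_1)\geq\frac14\,d(x_0,x_1).
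\]
So $[x_0x_1]$ lies within distance less than $r/2$ of $\alpha(r)$, and it crosses $L$ beyond $q$.

Let $\Gamma_i$ be the closed polygon $px_ix_{i+1}$. None of these polygons passes through $q$. The polygon $\Gamma_0$ runs in one side of $L$ from $p$ to a point beyond $q$, and returns in the other side. Its winding number around $q$ is therefore $\pm1$. For large $i$, the winding number of $\Gamma_i$ is zero. With suitable orientations, $\Gamma_{i-1}$ and $\Gamma_i$ differ by the boundary of $\Delta_i$. Hence $q$ lies inside some $\Delta_i$, and $q$ is flat.
\end{proof}

\subsection{The singular points}

\begin{prop}\label{prop:cone}
$X$ is a $V$-cone surface.
\end{prop}

\begin{proof}
Let $B$ be an open ball around $p$ such that $B^*=B\setminus\{p\}$ consists of flat points. Cover $B^*$ by isometric charts with values in $V$. By strict convexity, segments are straight in these charts and the transition maps are locally affine isometries.

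For a chart $\varphi$ at $x$, let $o(x)\in V$ be the endpoint of the straight segment that starts at $\varphi(x)$ and has the direction and length of $[xp]$. We claim that $o$ is locally constant. Let $c\colon[0,1]\to B^*$ be a short segment in the chart, and let $f(t,s)$ be the point of $[p\,c(s)]$ at distance $t\,d(p,c(s))$ from $p$. Continue $\varphi$ along the map $f\colon(0,1]\times[0,1]\to B^*$, obtaining a map $F$ into $V$. Each curve $F(\cdot,s)$ is affine and tends to $o(c(s))$ as $t\to0$. The curve $F(t,\cdot)$ has length at most $t$ times that of $c$. This proves the claim.

Translate the charts so that $o=0$. The transition maps are now linear. Segments from $p$ are radial in every chart, and $d(p,\cdot)=\|\varphi\|$. A small metric sphere around $p$ is thus a compact $1$-manifold, and the punctured ball that it bounds is the cone over it. A punctured open ball is connected, so the sphere is a circle, of some total angle $\theta$.

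Continuing a chart once around this circle changes it by an isometry of $V$. As $X$ is orientable, this isometry is the rotation through $\theta$. So $\theta$ is a multiple of $2\pi/k$, and a neighborhood of $p$ is isometric to a neighborhood of the apex of $C(V,\theta)$. If $\theta<2\pi$, any two rays from the apex lie in a sector of angle less than $\pi$. By strict convexity, no segment could pass through $p$. Since segments extend, $\theta\geq2\pi$.
\end{proof}

\section{Cone surfaces are Busemann surfaces}\label{sec:cones}

It remains to prove the converse direction of Theorem \ref{thm:main}. Special cases of the next proposition appear in \cite{HHP,IL}.

\begin{prop}\label{prop:converse}
Let $V$ be strictly convex and non-Euclidean, and let $\theta\geq2\pi$ be a multiple of $2\pi/k(V)$. Then $C(V,\theta)$ is Busemann convex. Its segments are, as sets, those of the Euclidean cone obtained by replacing $\|\cdot\|$ with $|\cdot|$.
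\end{prop}

\begin{proof}
We may assume that $\theta>2\pi$. Let $o$ be the apex, let $\|x\|=d(o,x)$, and let $\angle$ denote distance in the circle of directions at $o$, which has length $\theta$.

A shortest path is straight away from $o$. If it avoids $o$, it subtends an angle less than $\pi$. If it passes through $o$, its two halves are radial and make an angle at least $\pi$. So the shortest path from $x$ to $y$ is unique. It is a straight segment if $\angle(x,y)<\pi$, and it passes through $o$ otherwise. The same description holds in the Euclidean cone.

Given a direction $\omega$ at $o$, develop the sector $\{\angle(\cdot,\omega)\leq\pi\}$ into $V$, and choose a support functional $\ell$ at the image of $\omega$. Define $b=\ell$ on this sector and $b=-\|\cdot\|$ outside it. Then $b$ is continuous and $1$-Lipschitz.

We claim that $-b\circ\gamma$ has a local affine minorant touching it at every interior parameter $t_0$ of a constant speed segment $\gamma$. If $\gamma(t_0)\neq o$, this follows from the convexity of the norm and, on the boundary of the sector, from $\|\cdot\|\geq-\ell$. If $\gamma$ passes through $o$ at $t_0$, its two halves have unit directions $\omega_\pm$ with $\angle(\omega_+,\omega_-)\geq\pi$, and we need
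\[
b(\omega_+)+b(\omega_-)\leq0.
\]
This is clear if one of the two values is $-1$. Otherwise, $\omega_+$ and $\omega_-$ lie in the sector, on opposite sides of $\omega$. After developing, $-\omega_-$ lies between $\omega$ and $\omega_+$. Hence $\ell(\omega_+)\leq-\ell(\omega_-)$, which proves the claim.

Now let $\gamma_1,\gamma_2$ be constant speed segments, and let $x=\gamma_1(t_0)$ and $y=\gamma_2(t_0)$ for an interior parameter $t_0$. Suppose that $x\neq y$ and, by symmetry, that $\|x\|\geq\|y\|$. If $o\in[xy]$, let $\omega$ be the direction of $x$. Otherwise, develop a convex sector containing $x$ and $y$, and let $\omega$ be the direction of the vector $x-y$, lifted to within angle less than $\pi$ of both points.

In either case $b(x)-b(y)=d(x,y)$, and $b\circ\gamma_1$ is affine near $t_0$. Since $d(\gamma_1,\gamma_2)\geq b\circ\gamma_1-b\circ\gamma_2$, the function $d(\gamma_1,\gamma_2)$ has a local affine minorant touching it at $t_0$. If $x=y$, the zero function is such a minorant. A continuous function with this property at every interior point is convex.
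\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be a Busemann surface. Apply Proposition \ref{prop:type} to its universal cover. If $V$ is Euclidean, Proposition \ref{prop:euclid} gives (A). Otherwise, Proposition \ref{prop:cone} gives (B). Conversely, $\CAT(0)$ spaces are Busemann convex, and so are balls around the apex of $C(V,\theta)$ for $\theta\geq 2\pi$, by Proposition \ref{prop:converse}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:canonical}]
The cases (A) and (B) exclude each other. In case (A), put $d_0=d$. In case (B), measure lengths in the flat charts with $|\cdot|$ instead of $\|\cdot\|$. This is well defined and canonical, because isometries preserve the John ellipse. The resulting surface is locally isometric to Euclidean cones of angle at least $2\pi$, so it is locally $\CAT(0)$. The remaining assertions follow from \eqref{eq:john} and Proposition \ref{prop:converse}.
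\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
In case (B), put $k=k(V)$ and identify $(V,|\cdot|)$ with $\mathbb C$. The transition maps of the oriented flat charts have the form $z\mapsto\zeta z+a$ with $\zeta^k=1$. So $dz^k$ is globally defined away from the cone points. At a cone point of angle $2\pi(1+m/k)$, it extends holomorphically with a zero of order $m$. The orders of the zeros add up to $k(2g-2)$.

Conversely, a holomorphic $k$-differential and an invariant norm define a $V$-cone surface, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} P.~D. Andreev, \emph{Proof of the Busemann conjecture for G-spaces of nonpositive curvature}, Algebra i Analiz \textbf{26} (2014).

\bibitem{An2} P.~D. Andreev, \emph{Normed space structure on a Busemann G-space of cone type}, Mat. Zametki \textbf{101} (2017).

\bibitem{BH} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, Berlin, 1999.

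\bibitem{Bus} H.~Busemann, \emph{Spaces with non-positive curvature}, Acta Math. \textbf{80} (1948), 259--310.

\bibitem{CCN} J.~Chalopin, V.~Chepoi and G.~Naves, \emph{Isometric embedding of Busemann surfaces into $L_1$}, Discrete Comput. Geom. \textbf{53} (2015), 16--37.

\bibitem{CHRT} S.~Chowdhury, H.~Hu, M.~Romney and A.~Tsou, \emph{On $\CAT(\kappa)$ surfaces}, arXiv:2309.13533.

\bibitem{DL} D.~Descombes and U.~Lang, \emph{Convex geodesic bicombings and hyperbolicity}, Geom. Dedicata \textbf{177} (2015), 367--384.

\bibitem{FLS} T.~Foertsch, A.~Lytchak and V.~Schroeder, \emph{Nonpositive curvature and the Ptolemy inequality}, Int. Math. Res. Not. (2007).

\bibitem{FG1} T.~Fujioka and S.~Gu, \emph{Topological regularity of Busemann spaces of nonpositive curvature}, arXiv:2504.14455.

\bibitem{FG2} T.~Fujioka and S.~Gu, \emph{Finsler structure of Busemann G-spaces}, arXiv:2606.13346.

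\bibitem{GNPC} \emph{Geodesically complete Busemann spaces of nonpositive curvature}, preprint, arXiv:2612.16269.

\bibitem{HHP} T.~Haettel, N.~Hoda and H.~Petyt, \emph{$\ell^p$ metrics on cell complexes}, J. Lond. Math. Soc. (2025).

\bibitem{IL} S.~Ivanov and A.~Lytchak, \emph{Rigidity of Busemann convex Finsler metrics}, Comment. Math. Helv. \textbf{94} (2019), 855--868.

\bibitem{Kir} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem{LN} A.~Lytchak and K.~Nagano, \emph{Topological regularity of spaces with an upper curvature bound}, arXiv:1809.06183.

\bibitem{LW} A.~Lytchak and S.~Wenger, \emph{Isoperimetric characterization of upper curvature bounds}, Acta Math. \textbf{221} (2018), 159--202.

\bibitem{PS} B.~Pozzetti and J.~Shi, \emph{Finsler metrics on $1/n$-translation structures on surfaces}, arXiv:2604.02243.

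\end{thebibliography}

\end{document}
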